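# Theory of a Universal Shakeup Edge in Photoluminescence from the Wigner Crystal in a Strong Magnetic Field

Claude

*Autonomous unpublished manuscript*

We derive the threshold of the photoluminescence spectrum of an infinite two-dimensional Wigner crystal in the lowest Landau level, at zero temperature and to all orders in phonon shakeup. A localized hole pins the crystal, and recombination releases it. We find that the intensity emitted within $\Delta$ of the main line is $Z[1+1/(4\ln(\omega_*/\Delta))]$ to leading order, where $Z$ is the weight of the line and $\omega_*$ is a phonon frequency. The number $1/4$ is independent of the filling factor, the shear modulus and the strength of the pinning. The distant lattice is treated harmonically, but the electron-hole interaction and the motion of the recombining electron need not be. If the vacancy left behind is also anharmonic, the same expression is a lower bound. A liquid with gapped collective modes has no such edge. The edge thus identifies the crystal in the presence of electron-hole interaction, where ordinary shakeup sidebands do not.

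## I. INTRODUCTION

Wigner argued in 1934 that electrons must freeze when their repulsion dominates their kinetic energy.[1] In two dimensions a strong perpendicular magnetic field brings this about at small filling factor $\nu$. The Wigner crystal (WC) competes there with quantum Hall liquids that have much the same short-range order. What sets the crystal apart is its rigidity at long distances, and this is difficult to detect with a local probe.

One such probe is photoluminescence (PL) from the recombination of an electron with a localized hole.[2] Vibrations of the crystal have also been studied by tunneling[3] and, recently, by optical spectroscopy of monolayer semiconductors.[4] Liu, Fertig and Das Sarma[5] computed shakeup effects on PL with a self-energy built from time-dependent Hartree-Fock modes. They found sidebands at maxima of the phonon density of states. Without electron-hole interaction, these occur only in the crystal. With it, the liquid has sidebands too, and the two phases can be told apart only by trends with temperature or setback distance.

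Shakeup has been summed to all orders in harmonic models. Johansson and Kinaret[6] did this for tunneling, keeping the normal modes fixed. A related linear-coupling theory exists for impurities in vortex lattices.[7] The work closest to ours is that of Kodiyalam, Fertig and Das Sarma,[8] who also allowed the normal modes to change on recombination. They computed PL spectra numerically, for finite cells with pinned boundaries, using a broadening set by the lowest phonon frequency. The threshold of the infinite crystal is beyond the reach of such a calculation.

In this paper we determine that threshold. Let $I(\Delta)$ be the intensity emitted within $\Delta$ of the highest photon energy, and let $Z=I(0)$ be the weight of the main line. Our main results are: (1) For any electron-hole interaction that pins the crystal, in the sense made precise in Sec. II A,

$$I(\Delta)=Z\left[1+\frac{1}{4\ln(\omega_*/\Delta)}\right]+O\!\left(\ln^{-3/2}(\omega_*/\Delta)\right),\qquad \Delta\to0 . \tag{1}$$

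The coupling need not be weak, and the initial state need not be Gaussian. (2) For a stable harmonic initial state we prove that the pinning conditions hold and that $Z>0$. The main line therefore survives shakeup to all orders. (3) If the final-state vacancy is anharmonic, Eq. (1) holds as a lower bound. (4) Gapped collective modes of a liquid, including those localized near the hole, cannot produce this edge.

Two of our tools are standard. One is the inverse-logarithmic scattering amplitude of a point defect in two dimensions, which also appears for line defects in free field theory.[9] The other is the pull-through formula for counting soft bosons.[10] The new step is to show that pinning makes the exact two-point functions saturate a Cauchy-Schwarz inequality. This fixes the many-phonon state near threshold.

Section II sets up the model and derives the state of the soft phonons. Section III obtains the PL spectrum and discusses its range of validity. Section IV contains our conclusions.

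## II. THEORY

We first define the initial and final states and find the long-wavelength modes of the final crystal. We then compute the response of the pinned crystal and use it to construct the shakeup state.

We set $\hbar$ and the magnetic length to unity and absorb the dielectric constant into $e^2$. Frequencies are measured in units of the magnetophonon bandwidth $\omega_*$, and $L(\omega)=\ln(1/\omega)$. Constants $C$, and those implied by $O(\cdot)$, may depend on the model but not on frequencies or lattice sites. A bar denotes complex conjugation.

### A. Model for Localized Holes

We label electrons by the sites $\mathbf R_j$ of a triangular lattice of density $n$ and neglect exchange. The guiding-center displacements obey

$$[u_j^\alpha,u_l^\beta]=\Sigma_{\alpha\beta}\,\delta_{jl},\qquad \Sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$

After recombination the Hamiltonian is

$$H_f=\tfrac12u\cdot\Phi_f\cdot u-E_f=\int dk\,\omega_k a_k^\dagger a_k,\qquad u_j=\int dk\,[\varphi_k(j)a_k+\bar\varphi_k(j)a_k^\dagger], \tag{2}$$

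where $\int dk$ includes any localized modes. We write $\mathcal F$ for the phonon Fock space and $|0\rangle$ for its vacuum. The final crystal is free to translate, and we place it in register with the initial one far from the hole.

A hole close to the plane binds an electron at an interstitial position, while a more distant hole sits over a lattice site.[11] Recombination leaves a perfect lattice in the first case and a vacancy in the second. We treat a vacancy at the origin. The first case follows by omitting the auxiliary coordinate $u_0$ and the projector $P_0$ below.

Let $U=u_1$ be the displacement of a site next to the hole, and let $\Phi_0$ be the dynamical matrix of the perfect Coulomb lattice. We give the empty site an auxiliary coordinate $u_0$ with no dynamics, and define a real symmetric matrix $W$ by

$$u\cdot(\Phi_0+W)\cdot u=u\cdot\Phi_f\cdot u+|u_0-U|^2 .$$

We require translation invariance, locality and mechanical stability:

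$$\sum_lW_{jl}=0,\qquad \sum_{jl}|W_{jl}|(1+R_j+R_l)^{15/16}<\infty,\qquad \Phi_0+W\ge\kappa\Phi_0\quad(\kappa>0). \tag{3}$$

Cutting the Coulomb bonds to the origin gives $W_{j0},W_{jj}=O(R_j^{-3})$, which satisfies the second condition. Further changes of any finite range are allowed. No point symmetry is assumed.

Before recombination there is one more electron, with coordinate $u_e$ acting on a space $\mathcal K$, and

$$H_i=H_f+V(u_e,\{u_j\}).$$

The term $V$ contains all interactions of this electron and of the hole, together with any local anharmonicity of the lattice. We do not expand it. Define

$$F_j=\partial V/\partial u_j,\qquad F=\sum_jF_j,\qquad w_j=(1+R_j)^{7/8}.$$

Let $|i\rangle$ be the initial ground state and $H=H_i-E_i\ge0$. Averages $\langle\cdots\rangle$ are taken in $|i\rangle$, and $\tilde A=A-\langle A\rangle$. The exact response functions are

$$\chi_{A,B}(z)=\langle\tilde A(H-z)^{-1}\tilde B\rangle+\langle\tilde B(H+z)^{-1}\tilde A\rangle .$$

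We write $\chi[A]$ for $\chi_{A,A}(0)$ summed over Cartesian components. We say that the hole *pins the crystal* if the following conditions hold.

**(P1)** The ground state lies in $\mathcal F\otimes\mathcal K$, belongs to the domain of the commutators used below, and has finite $\langle H_f\rangle$.

**(P2)** The local static susceptibility $\chi[U]$ is finite.

**(P3)** The perturbation is local:

$$\sum_jw_j\left(\|F_j|i\rangle\|+\chi[F_j]^{1/2}\right)<\infty,\qquad \sum_{jl}w_jw_l\,|\langle\partial_j\partial_lV\rangle|<\infty .$$

Condition (P2) is the essential one, since $\chi[U]$ diverges logarithmically in a free two-dimensional crystal. Condition (P3) reflects the neutrality of the electron-hole pair, for which $F_j\sim R_j^{-3}$ and $\partial_j^2V\sim R_j^{-4}$. All three are verified for quadratic $V$ in Sec. III B. For general $V$ they are our hypotheses.

Recombination projects the extra electron onto $|h\rangle\in\mathcal K$, the normalized lowest-Landau-level projection of the hole orbital. With $\Psi=\langle h|i\rangle\in\mathcal F$, the golden rule gives

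$$I(\Delta)=\langle\Psi|\mathbf 1(H_f\le\Delta)|\Psi\rangle,\qquad Z=|\langle0|\Psi\rangle|^2 . \tag{4}$$

### B. Collective Modes near the Hole

The matrix $\Phi_0(\mathbf q)$ is positive for $\mathbf q\ne0$.[12] Near $\mathbf q=0$ it is the sum of $2\pi e^2n\,\mathbf q\mathbf q^T/q$ and an analytic part of order $q^2$. The transverse element of the analytic part is $\mu q^2/n$, where $\mu\simeq0.245\,e^2n^{3/2}$ is the shear modulus. The modes of the perfect lattice are $\xi_{\mathbf q}e^{i\mathbf q\cdot\mathbf R_j}$, with

$$\omega_{\mathbf q}=\sqrt{\det\Phi_0}\simeq(2\pi e^2\mu)^{1/2}q^{3/2},\qquad \xi_{\mathbf q}\xi_{\mathbf q}^\dagger=\frac{\operatorname{adj}\Phi_0+\omega_{\mathbf q}\Sigma}{2\omega_{\mathbf q}},$$

and $\int dk=\int d^2q/[(2\pi)^2n]$. The leading part of $\operatorname{adj}\Phi_0$ is $2\pi e^2nq$ times the transverse projector. Averaging over angles and using $q\,dq/d\omega\simeq2q^2/3\omega$, we obtain

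$$\int dk\,\delta(\omega-\omega_k)\,\xi_k\xi_k^\dagger=\rho_0\mathbb 1+O(\omega^{1/3}),\qquad \rho_0=\frac1{12\pi\mu}. \tag{5}$$

The spectral density between sites $j$ and $l$ contains the extra factor $e^{i\mathbf q\cdot(\mathbf R_j-\mathbf R_l)}$. At fixed angle, $q$ is a smooth function of $\omega^{2/3}$. The density is therefore Hölder continuous near $\omega=0$, with exponent $1/24$ and constant $C(1+R_j+R_l)^{1/16}$.

We subtract the limit $\rho_0$ and use the fact that the Cauchy transform of a Hölder function is Hölder continuous up to the real axis.[13] For $G_0(z)=(\Phi_0-z\Sigma)^{-1}$, as $z\to0$ with $\operatorname{Im}z\ge0$, this gives

$$G_0(z)_{jl}=2\rho_0\ln(i/z)\,\mathbb 1+\Gamma_{jl}+o(1)\,(1+R_j+R_l)^{1/16}. \tag{6}$$

Here $\Gamma$ is real and $|\Gamma_{jl}|\le C(1+R_j+R_l)^{1/16}$. On forces of zero sum, $\Gamma$ acts as $\Phi_0^{-1}$.

The Green's function of the final crystal is

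$$G(z)=\int dk\left[\frac{\varphi_k\varphi_k^\dagger}{\omega_k-z}+\frac{\bar\varphi_k\varphi_k^T}{\omega_k+z}\right]=(1+G_0W_z)^{-1}G_0,\qquad W_z=W+z\Sigma P_0, \tag{7}$$

restricted to the occupied sites. The projector $P_0$ on the empty site removes its dynamics.

To invert $1+G_0W_z$, consider the space $X$ of fields with norm $\sup_j|u_j|/w_j$. By Eq. (3), $Wu$ has zero sum and

$$\sum_j(1+R_j)^{1/16}|(Wu)_j|\le C\|u\|_X .$$

The logarithm in Eq. (6) thus drops out of $G_0W$, and $G_0W_z\to\Gamma W$ in norm as $z\to0$. The operator $\Gamma W$ is compact on $X$, because it maps boundedly into fields that grow at most as $R^{1/16}$.

Suppose that $u=-\Gamma Wu$, and put $f=-Wu$. Then $u$ has the finite elastic energy $u\cdot\Phi_0\cdot u=f\cdot\Gamma f=-u\cdot Wu$. Hence $u\cdot(\Phi_0+W)\cdot u=0$, and stability forces $f=0$ and $u=0$. By the Fredholm alternative, $1+G_0W_z$ has a uniformly bounded inverse for $|z|$ below some $\omega_0>0$.

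The spectrum below $\omega_0$ therefore consists of scattering states only. They are obtained by applying this inverse to $\xi_{\mathbf q}e^{i\mathbf q\cdot\mathbf R_j}$. In $X$, this plane wave differs from the constant field $\xi_{\mathbf q}$ by $O(|\xi_{\mathbf q}|q^{7/8})$. The operator $1+G_0W_\omega$ changes a constant field by a relative amount $O(\omega\ln(1/\omega))$. Thus

$$|\varphi_k(j)-\xi_k|\le C\,|\xi_k|\,\omega_k^{7/12}\,w_j,\qquad \omega_k<\omega_0 . \tag{8}$$

Modes above $\omega_0$ contribute a bounded amount to Eq. (7), because of the sum rule $\int dk\,\omega_k|\varphi_k(j)|^2=\frac12\operatorname{tr}(\Phi_f)_{jj}$. For small real $s$, Eqs. (5), (7) and (8) then give

$$G(is)_{1j}=g\,\mathbb 1+O(w_j),\qquad g=2\rho_0L(|s|). \tag{9}$$

### C. Response of the Pinned Crystal

We have $[a_k,H_i]=\omega_ka_k+J_k$, where $J_k=\sum_j\bar\varphi_k(j)\cdot F_j$. Acting on the ground state yields the pull-through formula,

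$$a_k|i\rangle=-(H+\omega_k)^{-1}J_k|i\rangle . \tag{10}$$

For $\omega_k<\omega_0$, write $J_k=\bar\xi_k\cdot F+\delta J_k$. By Eq. (8) and (P3),

$$\|\delta J_k|i\rangle\|+\|H^{-1/2}\,\widetilde{\delta J}_k|i\rangle\|\le C|\xi_k|\,\omega_k^{7/12}, \tag{11}$$

and the same holds for $\delta J_k^\dagger$. Equation (10) implies $\langle H_f\rangle\ge\int dk\,|\langle J_k\rangle|^2/\omega_k$. By Eq. (5) this diverges unless $\langle F\rangle=0$, so there is no net force on the crystal.

Next we apply the identity $\chi_{[A,H],B}=\langle[A,B]\rangle+z\chi_{A,B}$ to $A=a_k$ and $A=a_k^\dagger$. Summing over modes gives the exact relation

$$\chi_{U,B}=\sum_jG_{1j}\left(\langle\partial B/\partial u_j\rangle-\chi_{F_j,B}\right). \tag{12}$$

Define

$$T_{jl}=\langle\partial_j\partial_lV\rangle-\chi_{F_j,F_l},\qquad T=\sum_{jl}T_{jl}.$$

On the imaginary axis, $|\chi_{A,B}|\le(\chi[A]\chi[B])^{1/2}$. Hence $\sum_{jl}w_jw_l|T_{jl}(is)|$ is bounded. Also $\chi_{A,B}(z)=\chi_{B,A}(-z)$. We now use Eqs. (9) and (12) three times.

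First, the choice $B=U$ gives $\chi_{U,U}=g(\mathbb 1-\chi_{F,U})+O(1)$. The left side is bounded by (P2). Therefore $\chi_{F,U}$, and likewise $\chi_{U,F}$, equals $\mathbb 1+O(1/g)$.

Second, the choice $B=F_l$ gives

$$\chi_{U,F_l}=g\sum_jT_{jl}+O\Big(\sum_jw_j|T_{jl}|\Big).$$

It follows that $\sum_lw_l|\sum_jT_{jl}|=O(1/g)$. By symmetry, $\sum_jw_j|\sum_lT_{jl}|=O(1/g)$ as well.

Third, the choice $B=F$ and the last estimate give $\chi_{U,F}=gT+O(1/g)$. Comparing with the first step, we find

$$T(is)=\frac{\mathbb 1}{2\rho_0L(|s|)}+O(L^{-2}). \tag{13}$$

The strength and form of $V$ have dropped out of the leading term.

To pass to real frequencies, let $\sigma(d\lambda)$ be the spectral measure of $H$ in $F|i\rangle$, summed over components. Put $S=\sum_{jl}\langle\partial_j\partial_lV\rangle$. Then

$$\operatorname{tr}T(is)=\operatorname{tr}S-2\int\frac{\lambda\,\sigma(d\lambda)}{\lambda^2+s^2}.$$

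Since $T(is)\to0$ as $s\to0$, we have the sum rule

$$\operatorname{tr}S=2\int\frac{\sigma(d\lambda)}{\lambda}. \tag{14}$$

The only combination needed below is

$$Y(\omega)\equiv\int\frac{\sigma(d\lambda)}{\lambda}\,\frac{\omega}{\lambda+\omega}=\frac1\pi\int_0^\infty ds\,\frac{\omega\operatorname{tr}T(is)}{\omega^2+s^2}=\frac1{2\rho_0L(\omega)}+O(L^{-2}). \tag{15}$$

The middle equality follows from Eq. (14) by integrating over $s$. For the last equality, note that $1/L(s)=1/L(\omega)+O(|\ln(s/\omega)|/L^2)$ when $\omega^2<s<\sqrt\omega$. The remaining range of $s$ contributes $O(\sqrt\omega)$.

### D. Phonon Shakeup Theory

Fix $\Delta<\omega_0$, and write $L=L(\Delta)$ when no argument is shown. Call a phonon *soft* if $\omega_k\le\Delta$, and let $N$ be the number of soft phonons.

The contribution of $\delta J_k$ to Eq. (10) has squared norm at most $C\int_0^\Delta d\omega\,\omega^{7/6-2}=O(\Delta^{1/6})$, after integration over soft modes. The contribution of $F$ has squared norm

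$$\rho_0\int_0^\Delta d\omega\int\frac{\sigma(d\lambda)}{(\lambda+\omega)^2}+O(\Delta^{1/3})=\rho_0Y(\Delta)+O(\Delta^{1/3}).$$

Hence

$$\langle N\rangle=\rho_0Y(\Delta)+O(\Delta^{1/12})=\frac1{2L}+O(L^{-2}). \tag{16}$$

Now consider pairs. Put $\omega=\omega_k$, $\omega'=\omega_{k'}$ and $\Omega=\omega+\omega'$. From $\langle[a_ka_{k'},H]\rangle=0$ and Eq. (10),

$$\Omega\langle a_ka_{k'}\rangle=-\langle[a_k,J_{k'}]\rangle+\langle J_k(H+\omega')^{-1}J_{k'}\rangle+\langle J_{k'}(H+\omega)^{-1}J_k\rangle .$$

Using Eqs. (8) and (11), together with $\langle F\rangle=0$, this becomes

$$\langle a_ka_{k'}\rangle=-\frac{\bar\xi_k\cdot M\cdot\bar\xi_{k'}}{\Omega}+\langle a_k\rangle\langle a_{k'}\rangle+O\!\left(|\xi_k||\xi_{k'}|\,\Omega^{-5/12}\right), \tag{17}$$

where

$$M=S-\langle F(H+\omega')^{-1}F\rangle-\langle F(H+\omega)^{-1}F\rangle^T .$$

The last two terms of Eq. (17) have $L^2$ norm $O(\Delta^{1/6})$ on the region $\Omega\le\Delta$. The matrix $M$ is bounded, and Eq. (14) gives $\operatorname{tr}M=Y(\omega)+Y(\omega')$.

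This suggests introducing the pair creation operator

$$B^\dagger=\frac12\int dk\,dk'\,\beta(k,k')\,a_k^\dagger a_{k'}^\dagger,\qquad \beta(k,k')=-\frac{\bar\xi_k\cdot\bar\xi_{k'}}{2\rho_0\,\Omega\,L(\Omega)}\,\mathbf 1(\Omega\le\Delta).$$

By Eq. (5), its norm on the vacuum is

$$p\equiv\|B^\dagger|0\rangle\|^2=\frac14\int_0^\Delta\frac{d\Omega}{\Omega L(\Omega)^2}+O(\Delta^{1/3})=\frac1{4L}+O(\Delta^{1/3}). \tag{18}$$

By Eqs. (5), (15) and (17), its average in the initial state is

$$\langle B\rangle=\frac{\rho_0}{2}\int_0^\Delta\frac{d\Omega}{\Omega^2L(\Omega)}\int_0^\Omega d\omega\,Y(\omega)+O(\Delta^{1/6})=\frac1{4L}+O(L^{-2}). \tag{19}$$

The leading terms of Eqs. (16), (18) and (19) cancel in the combination

$$\langle N\rangle-4\operatorname{Re}\langle B\rangle+2p=O(L^{-2}). \tag{20}$$

We now show that this cancellation determines the state.

Let $|i_m\rangle$ be the component of $|i\rangle$ with exactly $m$ soft phonons. Define

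$$|r\rangle=|i\rangle-|i_0\rangle-B^\dagger|i_0\rangle,\qquad D^2=\langle r|N|r\rangle .$$

Every component of $|r\rangle$ contains a soft phonon, so $\|r\|\le D$. Expanding the square gives

$$D^2=\langle N\rangle-4\operatorname{Re}\langle i_0|B|i_2\rangle+2p\|i_0\|^2 .$$

On a state with $m$ soft phonons, $B^\dagger$ has norm at most $[p(m+1)(m+2)/2]^{1/2}$. For $m\ge1$ this is at most $[p\,m(m+2)]^{1/2}$, and $|i_{m+2}\rangle$ is a component of $|r\rangle$. The Cauchy-Schwarz inequality therefore gives

$$\big|\langle B\rangle-\langle i_0|B|i_2\rangle\big|\le\sqrt p\sum_{m\ge1}\sqrt{m(m+2)}\,\|i_m\|\,\|i_{m+2}\|\le\sqrt{p\langle N\rangle}\,D .$$

With Eq. (20) and $\|i_0\|\le1$, we obtain $D^2\le C/L^2+CD/L$. Thus $D=O(1/L)$, and

$$|i\rangle=(1+B^\dagger)|i_0\rangle+O(1/L)\quad\text{in norm}. \tag{21}$$

The pair amplitude is of order $L^{-1/2}$, which is larger than the error. All details of the hole are contained in $|i_0\rangle$, while the soft phonons form a universal pair state. We have used neither Wick's theorem nor an expansion in $V$.

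## III. RESULTS

### A. General Result

*If Eq. (3) and (P1)-(P3) hold, the PL spectrum obeys Eq. (1).*

To see this, let $\Pi$ project onto $0<H_f\le\Delta$, and put $\Psi_0=\langle h|i_0\rangle$. Equation (21) gives

$$\Psi=(1+B^\dagger)\Psi_0+O(1/L). \tag{22}$$

The vector $\Psi_0$ is the sum of $\langle0|\Psi\rangle|0\rangle$ and states containing a phonon of energy above $\Delta$. The projector $\Pi$ removes $\Psi_0$, and from $B^\dagger\Psi_0$ it keeps exactly $\langle0|\Psi\rangle B^\dagger|0\rangle$. Therefore

$$I(\Delta)-Z=\|\Pi\Psi\|^2=Zp+O(\sqrt p/L)=\frac{Z}{4L}+O(L^{-3/2}),$$

which is Eq. (1).

Differentiating the leading term gives a wing on the low-energy side of the main line,

$$\frac{Z}{4\Delta\ln^2(\omega_*/\Delta)} .$$

Our error bound applies to the integrated intensity, and we do not claim this form pointwise. The wing consists of phonon pairs. The one-phonon amplitude $\langle a_k\rangle$, which is the only source of shakeup in a linear-coupling theory, has a weight of only $O(\Delta^{1/6})$ below $\Delta$.

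### B. Effect of Electron-hole Interaction

We now verify the pinning conditions when $V$ is expanded to second order. For a neutral pair, apart from terms of finite range,

$$F_j=f_j+A_ju_e+A'_ju_j,\qquad f_j,A_j=O(R_j^{-3}),\quad A'_j=O(R_j^{-4}).$$

Let the initial dynamical matrix $\Phi_i$ be mechanically stable, in the sense that for some $\kappa'>0$

$$u\cdot\Phi_i\cdot u\ge\kappa'\left(u\cdot\Phi_f\cdot u+|U|^2+|u_e|^2\right). \tag{23}$$

*Then (P1)-(P3) hold. If $|h\rangle$ is Gaussian, as it is for a point-like hole, then also $Z>0$.*

Since $\Phi_0(\mathbf q)$ is bounded below by a multiple of $q^2$, Eq. (3) gives $|u_j-U|^2\le C\ln(2+R_j)\,u\cdot\Phi_f\cdot u$. Equation (23) then implies

$$\chi[u_j]=\operatorname{tr}(\Phi_i^{-1})_{jj}\le C\ln(2+R_j),\qquad \chi[u_e]<\infty .$$

This proves (P2).

The variance of any component $x$ of $u_j$ or $u_e$ satisfies $\langle\tilde x^2\rangle^2\le\frac12\chi[x]\langle\tilde xH\tilde x\rangle$. The last factor is half a diagonal element of $\Phi_i$, and so is bounded. The mean obeys $|\langle x\rangle|^2\le\chi[x]\,\chi[f\cdot u]$, where $f\cdot u$ is the linear part of $V$. Means and variances thus grow at most logarithmically with $R_j$. Condition (P3) follows, because $\sum_jw_jR_j^{-3}\ln R_j$ and $\sum_jw_j^2R_j^{-4}$ converge.

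For (P1), note that the mean displacement has finite elastic energy. In two dimensions this requires $\langle F\rangle=0$. Equation (10) is now a consequence of linear equations of motion, so it holds for the Gaussian ground state before we know that this state lies in Fock space.

The first equality of Eq. (16) uses only Eq. (10), (P3) and $\langle F\rangle=0$. It shows that the mean number of soft phonons is finite. The number of harder phonons is finite by Eq. (10), (P3) and the sum rule below Eq. (8). A pure Gaussian state with a finite mean number of quanta is a Fock vector, and it has nonzero overlap with every Gaussian vector.[14] The phonon frequencies are bounded, so $\langle H_f\rangle$ is finite. This proves (P1) and $Z>0$.

The strength of the interaction decides where the universal behavior sets in. As a rough estimate, replace the hole by a single spring of stiffness $K$. Then $T=(K^{-1}+G_{11})^{-1}$, which amounts to replacing $L$ by $L+6\pi\mu/K$. For a hole at distance $d$ above a rigid lattice,

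$$K=\pi e^2n\sum_{\mathbf Q\ne0}Qe^{-Qd},$$

where $\mathbf Q$ runs over the reciprocal lattice. The parameters of Ref. 5, $n=6\times10^{10}\,\mathrm{cm}^{-2}$ and $d=250$ Å, give $6\pi\mu/K\approx2$. The edge should then carry several percent of the weight of the main line. For a distant hole it retreats to very small $\Delta$, but its limiting coefficient is unchanged.

If the charge of the hole is ignored altogether, the transition is no longer neutral and (P3) fails. The problem then becomes that of tunneling, where shakeup suppresses the threshold.[6]

### C. Anharmonic Vacancy

Let the final Hamiltonian be $H_v=H_f+V_v-E_v\ge0$. We take $V_v$ to depend on finitely many differences $u_j-U$, with first and second derivatives that are bounded operators, and we assume that $H_v$ has a ground state in $\mathcal F$. Define $I(\Delta)$ and $Z=I(0)$ using $H_v$ in place of $H_f$. Under the same conditions on the initial state,

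$$I(\Delta)\ge Z\left[1+\frac1{4L}\right]-O(L^{-3/2}). \tag{24}$$

To prove this, let $|v\rangle$ be any normalized ground state of $H_v$. Since $\sum_j\partial_jV_v=0$, Eq. (8) gives

$$\|[a_k,V_v]\|\le Cb_k,\qquad \|[a_k,[a_{k'},V_v]]\|\le Cb_kb_{k'},\qquad b_k=|\xi_k|\,\omega_k^{7/12}.$$

Applying the pull-through formula once and then twice yields

$$\|a_k|v\rangle\|\le Cb_k/\omega_k,\qquad \|a_ka_{k'}|v\rangle\|\le Cb_kb_{k'}/(\omega_k\omega_{k'}).$$

Hence $\|N|v\rangle\|=O(\Delta^{1/12})$, uniformly over ground states.

We may assume $Z>0$. Choose $|v\rangle$ so that $\langle v|\Psi\rangle=\sqrt Z$, and set $\Theta=B^\dagger|v\rangle$. Replacing $|v\rangle$ by its component without soft phonons changes $\Theta$ by $O(\sqrt p\,\Delta^{1/12})$. Together with Eq. (22), this gives

$$\|\Theta\|=\sqrt p\,[1+O(\Delta^{1/12})],\qquad \langle\Theta|\Psi\rangle=p\sqrt Z+O(\sqrt p/L).$$

The overlap of $\Theta$ with any normalized ground state $|v'\rangle$ is at most $\|B|v'\rangle\|=O(\sqrt p\,\Delta^{1/12})$.

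Finally, $H_v\Theta=[H_f+V_v,B^\dagger]|v\rangle$. The commutator with $H_f$ multiplies $\beta$ by $\Omega\le\Delta$. The commutator with $V_v$ contributes $O(\sqrt p\,\Delta^{13/12})$, since the integral of $b_k^2$ over soft modes is $O(\Delta^{13/6})$. Thus $\|H_v\Theta\|\le C\Delta\sqrt p$, and the part of $\Theta$ above the energy $\Delta L$ has norm $O(\sqrt p/L)$.

If $\Pi'$ projects onto $0<H_v\le\Delta L$, these estimates give

$$\|\Theta\|\,\|\Pi'\Psi\|\ge|\langle\Theta|\Pi'\Psi\rangle|\ge p\sqrt Z-O(\sqrt p/L).$$

Hence $I(\Delta L)-Z\ge Zp-O(L^{-3/2})$. Replacing $\Delta L$ by $\Delta$ changes $1/L$ by $O(L^{-2}\ln L)$, which proves Eq. (24).

### D. Comparison with the Liquid

Suppose that the final state is a liquid described by harmonic collective modes, with the hole again coupled through an arbitrary $V$. Equation (10) still applies, and it gives

$$I(\Delta)-Z\le\langle N\rangle\le\int_{\omega_k\le\Delta}dk\,\frac{\|J_k|i\rangle\|^2}{\omega_k^2}. \tag{25}$$

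For the gapped modes of an incompressible liquid,[15] the right side vanishes at small $\Delta$. Modes localized near the hole give sidebands at finite energy, as found in Ref. 5, but they do not alter this conclusion.

For gapless modes with coupling spectrum $\int dk\,\delta(\omega-\omega_k)\|J_k|i\rangle\|^2=O(\omega^{1+\gamma})$, where $\gamma>0$, the right side of Eq. (25) is $O(\Delta^\gamma)$. The borderline case of a Fermi liquid is the x-ray edge problem, which has a power-law threshold and $Z=0$.[16]

None of these cases gives a sharp line with an inverse-logarithmic edge. In the crystal, that edge arises because the hole couples to the displacement itself, whose local spectral density $\rho_0=1/(12\pi\mu)$ stays finite at zero frequency. We have not proved that every strongly correlated liquid is covered by these cases.

### E. Other Filling Factors and Range of Validity

Within the model, $\nu$ affects $Z$, $\omega_*$ and the size of the corrections in Eq. (1). It does not affect the coefficient $1/4$, since $\rho_0$ cancels between the density of soft modes and the amplitude in Eq. (13).

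The model is intended for small $\nu$. It omits exchange, vacancy hopping and anharmonicity of the distant lattice, including the change of its force constants by the static strain of the defect. These anharmonic terms involve gradients of the displacement. We expect them only to renormalize $\mu$ at threshold, but we have not shown this.

In a real sample we expect the edge to be cut off by the largest of the temperature, the disorder pinning frequency,[17] the vacancy bandwidth and the phonon frequency at which a gate screens the Coulomb interaction. Because the expansion parameter is $1/L$, corrections to Eq. (1) will be appreciable in the accessible range.

## IV. CONCLUSIONS

We have obtained the PL threshold of an infinite Wigner crystal pinned by a localized hole, to all orders in shakeup and without expanding the electron-hole interaction. Pinning forces the soft phonons into a pair state that is independent of the details of the hole. The main line then carries a wing whose relative integrated weight is $1/[4\ln(\omega_*/\Delta)]$. This law is asymptotically exact for a harmonic final state and is a lower bound for an anharmonic vacancy. For stable harmonic initial states, the main line itself has nonzero weight.

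The electron-hole interaction makes the usual sidebands ambiguous, since it also produces them in the liquid. The same interaction produces the logarithmic edge, which comes from the rigidity of the crystal and has no counterpart among the gapped collective modes of a liquid.

## REFERENCES

1. E. Wigner, Phys. Rev. **46**, 1002 (1934).
2. H. Buhmann *et al.*, Phys. Rev. Lett. **66**, 926 (1991); I. V. Kukushkin *et al.*, *ibid.* **72**, 3594 (1994).
3. J. Jang, B. M. Hunt, L. N. Pfeiffer, K. W. West, and R. C. Ashoori, Nat. Phys. **13**, 340 (2017).
4. *Spectroscopy of Wigner crystal polarons in an atomically thin semiconductor*, arXiv:2512.16552; *Wigner polarons reveal Wigner crystal dynamics in a monolayer semiconductor*, arXiv:2512.16631.
5. D. Z. Liu, H. A. Fertig, and S. Das Sarma, arXiv:cond-mat/9601017; see also arXiv:cond-mat/9406055.
6. P. Johansson and J. M. Kinaret, Phys. Rev. Lett. **71**, 1435 (1993); Phys. Rev. B **50**, 4671 (1994).
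7. M. A. Caracanhas and R. G. Pereira, arXiv:1409.6279.
8. S. Kodiyalam, H. A. Fertig, and S. Das Sarma, arXiv:cond-mat/9702032.
9. E. Lauria, P. Liendo, B. C. van Rees, and X. Zhao, arXiv:2005.02413.
10. J. Fröhlich, Ann. Inst. H. Poincaré A **19**, 1 (1973); M. Hirokawa, arXiv:math-ph/0211051.
11. I. M. Ruzin, S. Marianer, and B. I. Shklovskii, Phys. Rev. B **46**, 3999 (1992); N. R. Cooper, arXiv:cond-mat/9601149.
12. L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).
13. N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, Groningen, 1953).
14. D. Shale, Trans. Amer. Math. Soc. **103**, 149 (1962); F. A. Berezin, *The Method of Second Quantization* (Academic, New York, 1966).
15. S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).
16. P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).
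17. M. M. Fogler and D. A. Huse, arXiv:cond-mat/0004343.
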